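\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb}

\newcommand{\qed}{\hfill $\square$ \smallbreak}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{property}{Property}[section]
\newenvironment{proof}{\noindent{\bf Proof:}}{\qed}
\newcommand{\T}{{\cal T}}

\begin{document}

\title{Exploration of Time-Varying Graphs:\\ Linearly Many Agents or Exponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the complexity of the deterministic {\em exploration} of arbitrary time-varying graphs by a team of agents. The graph has $n$ nodes, is connected at all times, and misses at most $\ell$ of its edges in each round. It is known that $O(\ell)$ agents suffice, but the known bounds on the running time are exponential.

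We prove that exponential time is unavoidable, and remains so until the team is, up to a constant factor, as large as the network. For every $\varepsilon>0$ there are a constant $c>0$ and graphs of maximum degree three on which, with $\ell\le n^{\varepsilon}$, a team of $cn$ agents needs $2^{n^{c}}$ rounds. This holds even if the agents have a map, are centrally controlled, and see the current topology. With those powers $n-1$ agents finish in linear time, so the threshold $\Theta(n)$ is tight. With the same powers, the smallest team that always succeeds has $\ell+1$ agents, and we show that its cost is $n^{\Theta(\ell)}$ for $2\le \ell\le n^{1/3}$.

We also show that small teams are efficient when $\ell$ is small. A simple protocol allows $2^{O(\ell)}\log n$ agents to explore any unknown graph in time polynomial in $n$ and $2^{\ell}$, communicating only face to face and never seeing which edges are present.
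\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

{\em Graph exploration} asks one or more mobile agents to visit every node of a network. The problem goes back to Shannon \cite{Sh51}. In a static network with labelled nodes, one agent solves it in linear time. In many networks, however, links appear and disappear while the agents are at work. Such systems are described by {\em time-varying graphs}, and the difficulty of exploring them depends on what the agents can foresee.

If all changes are known in advance and the graph is always connected, one agent needs $O(n^2)$ rounds \cite{EHK21}, and only $O(n\log^3 n)$ if the degree is bounded \cite{Me26}. If the changes are unknown but do not depend on the agent's coin flips, a suitable random walk takes polynomial time \cite{AKL08}. The computability and complexity of {\em deterministic} exploration under {\em unknown} changes were first addressed by Flocchini, Mans and Santoro \cite{FMS09}. They settled both questions for graphs generated by the periodic movements of carriers, where the cost is polynomial in the number of carriers and in the periods (see also \cite{IW11}).

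Without periodicity a lone agent can be blocked forever, so a team is required. Following the study of dynamic rings \cite{DDFS20}, Gotoh, Flocchini, Masuzawa and Santoro \cite{GFMS21} settled {\em computability} for arbitrary topologies. If the graph is always connected and at most $\ell$ edges are missing in each round, then $2\ell$ anonymous agents with whiteboards are necessary and sufficient ($2\ell+1$ if they are semi-synchronous). If the graph is only connected over time and $\eta$ edges eventually vanish, the number is $2\eta+1$. Their protocols are based on the rotor-router, and have been extended to networks with black holes \cite{FFPS26,KSMM24}.

The {\em complexity} of the problem is much less understood. The time bounds known for these general protocols are exponential in $n$. A polynomial protocol is known for $\ell=1$ \cite{KSMM24}. At the other extreme, if any number of edges may be missing, $n-2$ agents cannot explore at all, while $n-1$ agents with global communication and visibility explore in linear time \cite{KMS20,SM25}. We know of no superpolynomial lower bound for a team that is large enough to succeed. One might therefore hope that a better protocol, or a team of $\ell^2$ or $\ell^{10}$ agents, would bring the cost down to a polynomial.

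In this paper we show that this is not the case. We first establish lower bounds. They hold in a {\em global} model, where a central controller knows the graph and sees the missing edges before moving the agents; hence they also hold for distributed agents. The main result is that, for every fixed $\varepsilon>0$, the freedom to remove $n^{\varepsilon}$ edges per round is enough to delay $\Omega(n)$ agents for $2^{n^{\Omega(1)}}$ rounds on a graph of maximum degree three. (Throughout, ``exponential'' refers to a bound of this form.) It follows that no team of size polynomial in $\ell$ is efficient on all graphs. For the teams of \cite{GFMS21} the bound is $2^{\Omega(\sqrt n)}$, so the exponential cost of their protocols is inherent in the problem.

We then turn to upper bounds. In the global model we match the lower bounds at both ends of the range: on the size of an efficient team, and on the cost of the smallest team. The table summarizes the results for a team of $k$ agents.

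\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
{\tt Missing edges} & {\tt Agents} & {\tt Rounds} & {\tt Theorems}\\
\hline\hline
$\ell\le n-3$ & $k\le \ell$ & {\em impossible} & \ref{teo:imp}\\
\hline
$2\le\ell\le n^{1/3}$ & $k=\ell+1$ & $n^{\Theta(\ell)}$ & \ref{teo:minimal}, \ref{teo:detour}\\
\hline
$\ell\ge n^{\varepsilon}$ & $k\le c(\varepsilon)\, n$ & at least $2^{n^{\Omega(\varepsilon^2)}}$ & \ref{teo:main}\\
\hline
any $\ell$ & $k\ge n-1$ & $O(n)$ \ \cite{KMS20,SM25} & \ref{teo:slide}\\
\hline
$\ell=O(\log n)$ & $k\ge n^{\varepsilon}$ & polynomial & \ref{teo:detour}\\
\hline
\end{tabular}
\end{center}

Finally we consider a {\em local} model, where the graph is unknown, the agents cannot see which edges are present, and they communicate only when they meet. We present a protocol with which $O(4^{\ell}\ell^2\log n)$ agents explore in time polynomial in $n$ and $2^{\ell}$. Our protocols rely on cycle space sampling, a technique introduced by Pritchard and Thurimella \cite{PT11} and applied to edge failures by Dory and Parter \cite{DP21}.

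One range is not resolved here. When $\ell$ is superlogarithmic but $n^{o(1)}$, we do not determine the size of the smallest efficient team: our bounds are $\ell^{\Omega(\log \ell)}$ and $2^{O(\ell)}\log n$.

One proof is deferred to the Appendix.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Model and Terminology}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Time-Varying Graphs}

Let $G$ be a simple connected undirected graph with $n$ nodes and $m$ edges, called the {\em footprint}. Time is divided into rounds. In round $t$ a set $F_t$ of edges is {\em missing} and the other edges are {\em present}. The graph $G-F_t$ is the {\em snapshot} of that round, and the sequence of snapshots is a {\em time-varying graph}. It is {\em $\ell$-bounded} if, for all $t$, the snapshot is connected and $|F_t|\le\ell$. These are the $\ell$-bounded 1-interval connected graphs of \cite{GFMS21}. We assume $\ell\ge1$.

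An edge is {\em transient} if it is present only finitely many times. Since all transient edges are eventually missing together, an $\ell$-bounded graph has at most $\ell$ of them. Thus our lower bounds apply also to the more general setting of \cite{GFMS21}, with $\eta\le\ell$ transient edges.

\subsection{Exploring Agents and Adversary}

A team of $k$ agents operates in the system. In each round, each agent stays where it is or crosses one present edge; a crossing is a {\em move}. The graph is {\em explored} once every node has been visited by some agent. Protocols are deterministic, future snapshots are unknown, and local computation is free. We consider two models.

In the {\em global} model, the agents start from a common node and are directed by a controller with unlimited memory. The controller knows $G$, $\ell$ and all positions, and it sees $F_t$ before choosing the moves of round $t$. Any number of agents may cross an edge together.

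In the {\em local} model, nodes and agents have distinct ids, and the edges of the footprint at each node have fixed port numbers. The agents start anywhere and know only $n$ and $\ell$. An agent sees the id and the degree (in $G$) of its node and the port by which it arrived, and it can talk to the agents at the same node. It requests a port without knowing whether the edge is present. If the edge is missing, the agent stays. If it is present, at least one of the agents requesting that port crosses it.

We denote by $\T(n,\ell,k)$ the least number of rounds within which, in the global model, $k$ agents can explore every $\ell$-bounded graph with $n$ nodes from every starting node. If there is no such number, $\T(n,\ell,k)=\infty$. This quantity cannot increase with $k$ and cannot decrease with $\ell$.

Lower bounds are described in terms of an {\em adversary}, who chooses each $F_t$ on the basis of the positions held by the agents so far. Against a deterministic protocol, the choices of the adversary form one fixed time-varying graph. Let $H$ be a connected graph with two distinct marked nodes, an {\em entrance} and an {\em exit}. We say that $H$ is {\em $(k,T,\ell)$-resistant} if the adversary has a strategy with the following guarantee. However $k$ agents starting at the entrance move, in each of the first $T$ rounds the snapshot is connected, at most $\ell$ edges are missing, and no agent reaches the exit.

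\begin{property}
\label{pr:cubic}
Let $H$ be $(k,T,\ell)$-resistant and have $m$ edges. Then $\T(n,\ell,k)>T$ for all $n\ge 2m$, and this is witnessed by a footprint of maximum degree three.
\end{property}
\begin{proof}
Use the standard replacement of each node of degree $\delta$ by a path of $\delta$ nodes, one for each incident edge. This gives $2m$ nodes. Prolong the path of the entrance until there are $n$ nodes, and start the agents on that path. The adversary never removes the new edges. When they are contracted, every execution becomes an execution in $H$, to which the adversary applies its strategy.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Computability and Lower Bounds}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Team Size and Solvability}

A {\em filter of width $q$} consists of an entrance, an exit, and $q$ {\em middle} nodes, each adjacent to both. The following blocking argument is known (see, e.g., \cite{MRS25}), and it is the starting point of our constructions.

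\begin{theorem}
\label{teo:imp}
A filter of width $q$ is $(q-1,T,q-1)$-resistant for every $T$. Hence $\T(n,\ell,k)=\infty$ if $k\le\ell\le n-3$.
\end{theorem}
\begin{proof}
In each round, remove the edges between the exit and the occupied middle nodes. No agent can then reach the exit. At least one middle node is empty, so the snapshot is connected. For the second statement take $q=\ell+1$, and attach any remaining nodes to the entrance.
\end{proof}

We will see in Theorem \ref{teo:detour} that $\ell+1$ agents always succeed.

\subsection{Lower Bounds on Number of Rounds}

\subsubsection{Arbitrary Teams}

A filter holds a team forever, but it costs one missing edge per agent. We now show how to hold many more agents per missing edge, for a finite but very long time.

Given a graph $H$ with entrance and exit, and an integer $q\ge2$, define $H^{(q)}$ as follows. Take $q+1$ disjoint copies of $H$, numbered $0,1,\dots,q$, and let $a_i$ and $z_i$ be the entrance and the exit of copy $i$. Add a new node $r$, and the following edges, called {\em links}:
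\[
(r,a_i)\quad (1\le i\le q),\qquad\qquad
(z_i,a_{h})\quad (1\le i\le q,\ \ 0\le h\le q,\ \ h\ne i).
\]
The entrance of $H^{(q)}$ is $r$ and its exit is $z_0$.

The idea is to connect the exit to the rest of the graph only through a chain of copies. The outermost copy is exposed to the whole team, so it is replaced in every round. Each replacement lets into the chain the agents that happen to be in the new copy, and the adversary chooses a copy that contains few. The next copy of the chain can hold $b$ such batches, after which it is replaced in turn, and so on. The chain thus behaves like a counter in base $b$.

\begin{lemma}
\label{lm:amplify}
Let $b\ge2$ and $1\le s\le q/2$ be integers. If $H$ is $(k,b^i,\ell_i)$-resistant for $i=1,\dots,s$, then $H^{(q)}$ is
\[
\Big(\ \Big\lfloor \frac{qk}{2b}\Big\rfloor,\ \ b^s,\ \ 2q(s+1)+\ell_1+\dots+\ell_s\ \Big)\mbox{-resistant.}
\]
\end{lemma}

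\begin{proof}
For $0\le d\le s$, divide the $b^s$ rounds into consecutive {\em $d$-epochs} of $b^{s-d}$ rounds each. There is a single $0$-epoch, an $s$-epoch is one round, and for $d<s$ a $d$-epoch consists of $b$ $(d+1)$-epochs. To every $d$-epoch the adversary assigns a copy $g_d$, its {\em guard}, in such a way that the current guards $g_0,\dots,g_s$ are always distinct.

\smallskip\noindent{\em Choice of the guards.}
Set $g_0=0$. Call one of the copies $1,\dots,q$ {\em light} if it currently contains at most $k/b$ agents. There are at most $qk/(2b)$ agents, so fewer than $q/2$ of these copies are not light. Hence at least $s$ are light at any time.

At the beginning of a round, let $d\ge1$ be the least index such that a $d$-epoch begins. Then a new epoch begins for each of the indices $d,\dots,s$. The adversary keeps $g_0,\dots,g_{d-1}$, and chooses as $g_d,\dots,g_s$ distinct light copies different from those it keeps. Thus:
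\begin{equation}
\label{eq:light}
\mbox{for $d\ge1$, when a $d$-epoch begins, its guard contains at most $k/b$ agents.}
\end{equation}

\smallskip\noindent{\em Missing links.}
The adversary removes every link incident to a current guard, except for
\[
(r,a_{g_s})\qquad\mbox{and}\qquad (z_{g_{d+1}},a_{g_d})\quad (0\le d<s).
\]
Let $U_d$ be the set of nodes of the copies $g_0,\dots,g_d$. This set does not change during a $d$-epoch. In each round exactly one present edge leaves $U_d$. It joins $a_{g_d}$ to $z_{g_{d+1}}$ if $d<s$, and to $r$ if $d=s$. The {\em outsiders} of a $d$-epoch are the agents that are not in $U_d$ when that epoch begins.

\smallskip\noindent{\em Missing edges inside the guards.}
At the beginning of each $d$-epoch with $d<s$, the adversary starts afresh, in copy $g_d$, the strategy that makes $H$ $(k,b^{s-d},\ell_{s-d})$-resistant. It plays against $k$ imaginary tokens placed at $a_{g_d}$. When an outsider of the epoch enters $U_d$ for the first time, it is given an unused token, if one is left. A token follows its agent while the agent is in copy $g_d$, and rests at $a_{g_d}$ while the agent is outside $U_d$. Agents without a token are ignored by this strategy.

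An agent can leave the copy only through $a_{g_d}$ or $z_{g_d}$. Therefore, up to the first time a token reaches $z_{g_d}$, the tokens move as legal agents of $H$. By resistance, no token reaches $z_{g_d}$ during the epoch.

No other edge is removed. The crucial fact is that the tokens never run out.

\begin{claim}
\label{cl:outsiders}
For $0\le d\le s$, no outsider of a $d$-epoch visits $z_{g_d}$ during that epoch.
\end{claim}

We prove the claim by downward induction on $d$. An $s$-epoch lasts one round, and the only node of $U_s$ that an outsider can reach in that round is $a_{g_s}\neq z_{g_s}$.

Let $d<s$, and fix a $d$-epoch. Consider one of its outsiders that enters $U_d$, and let $E$ be the $(d+1)$-epoch in which it does so for the first time. When $E$ begins, the agent is not in $U_d$. It enters $U_d$ from $z_{g_{d+1}}$, so by induction it is not an outsider of $E$. Hence, when $E$ begins, it is in $U_{d+1}\setminus U_d$, that is, in the guard of $E$. By (\ref{eq:light}), there are at most $k/b$ such agents for each of the $b$ choices of $E$. So at most $k$ outsiders enter $U_d$ during the $d$-epoch. Each of them receives a token, and therefore none visits $z_{g_d}$. This proves the claim.

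\smallskip
All agents start at $r$, so all are outsiders of the $0$-epoch. By Claim \ref{cl:outsiders}, none of them visits $z_0$ in the first $b^s$ rounds.

It remains to check the snapshots. Each copy is connected internally. The guards are joined to $r$ by the chain of links that were kept, and every other copy $i$ is joined to $r$ by the link $(r,a_i)$. So each snapshot is connected. Each of the $s+1$ guards is incident to at most $2q$ links, and at most $\ell_{s-d}$ edges are missing inside $g_d$ for $d<s$. This gives the stated number of missing edges.
\end{proof}

The lemma multiplies the size of the graph by about $q$ and the size of the team by $q/(2b)$. The number of missing edges grows only by a factor of about $s$, which can be far smaller than $q$. We can therefore iterate it.

\begin{theorem}
\label{teo:tradeoff}
Let $j\ge1$ and $b\ge2$ be integers, let $q$ be a positive multiple of $2b$, and let $s$ be an integer with $1\le s\le q/2$. If
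\[
n\ \ge\ 6(q+1)^{j+1},\qquad
\ell\ \ge\ 5q\binom{s+j}{j},\qquad
k\ \le\ (q-1)\Big(\frac{q}{2b}\Big)^{j},
\]
then $\T(n,\ell,k)>b^s$. This is true even for footprints of maximum degree three.
\end{theorem}

\begin{proof}
Let $H_0$ be the filter of width $q$, and let $H_j=H_{j-1}^{(q)}$. Put
\[
k_j=(q-1)\Big(\frac{q}{2b}\Big)^j,\qquad \lambda(j,s)=q\Big(5\binom{s+j}{j}-4\Big).
\]
We show by induction on $j$ that $H_j$ is $(k_j,b^s,\lambda(j,s))$-resistant for all $1\le s\le q/2$. For $j=0$ this follows from Theorem \ref{teo:imp}, since $\lambda(0,s)=q$. For $j\ge1$, apply Lemma \ref{lm:amplify} with $\ell_i=\lambda(j-1,i)$. The number of agents is $qk_{j-1}/(2b)=k_j$. Since $\sum_{i=1}^{s}\binom{i+j-1}{j-1}=\binom{s+j}{j}-1$, the number of missing edges is at most
\[
2q(s+1)+\sum_{i=1}^{s}\lambda(j-1,i)\ =\ q\Big(5\binom{s+j}{j}-2s-3\Big)\ \le\ \lambda(j,s).
\]

Let $m_j$ be the number of edges of $H_j$. We have $m_0=2q$ and $m_j=(q+1)m_{j-1}+q+q^2$. Hence $m_j+q+1=(3q+1)(q+1)^j$, and so $2m_j\le 6(q+1)^{j+1}$. Property \ref{pr:cubic} completes the proof.
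\end{proof}

\subsubsection{Teams of Linear Size}

We can now prove the main result.

\begin{theorem}
\label{teo:main}
For every $0<\varepsilon\le1$ there is a $c>0$ such that, for all sufficiently large $n$,
\[
\T\big(n,\lfloor n^{\varepsilon}\rfloor,\lfloor cn\rfloor\big)\ >\ 2^{\lfloor n^{\varepsilon^2/6}\rfloor}.
\]
This is true even for footprints of maximum degree three.
\end{theorem}

\begin{proof}
Apply Theorem \ref{teo:tradeoff} with $b=2$, $j=\lceil 2/\varepsilon\rceil$ and $s=\lfloor n^{\varepsilon^2/6}\rfloor$. Take as $q$ the largest multiple of $4$ such that $6(q+1)^{j+1}\le n$. Then $q=(1-o(1))(n/6)^{1/(j+1)}$.

Since $2\le j\le 3/\varepsilon$, we have $\varepsilon^2/6\le \varepsilon/(2j)<1/(j+1)$. Hence $s\le q/2$ for large $n$, and $s^j\le n^{\varepsilon/2}$. Since also $1/(j+1)<\varepsilon/2$,
\[
5q\binom{s+j}{j}\ \le\ 5q(s+1)^j\ =\ O\big(n^{1/(j+1)+\varepsilon/2}\big)\ =\ o(n^{\varepsilon}).
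\]
Finally, $(q-1)(q/4)^j=(1-o(1))\,n/(6\cdot4^j)$, so we can take $c=1/(7\cdot 4^{j})$.
\end{proof}

In other words, on these graphs about $n^{\varepsilon}$ agents are enough to solve the problem, but $\Omega(n)$ agents are needed to solve it in subexponential time.

It is also useful to measure the team against $\ell$. The first part of the next theorem covers the teams of \cite{GFMS21}.

\begin{theorem}
\label{teo:ell}
The following hold, even for footprints of maximum degree three.
\begin{enumerate}
\item For all sufficiently large $\ell$ there is an $n=\Theta(\ell)$ such that $\T(n,\ell,3\ell)\ge2^{\Omega(\sqrt n)}$.
\item For every integer $\gamma\ge1$ there is a $c>0$ such that, for all sufficiently large $\ell$, there is an $n$ with $\T(n,\ell,\lfloor\ell^{\,c\log\ell}\rfloor)>n^{\gamma}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both parts follow from Theorem \ref{teo:tradeoff}.

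(1) Take $j=1$, $b=2$, $q=4\lceil\sqrt\ell\,\rceil$, $s=\lfloor\sqrt\ell/25\rfloor$ and $n=6(q+1)^2$. Then $5q(s+1)=(4/5+o(1))\ell$ and $(q-1)q/4\ge3\ell$.

(2) Let $j$ be the largest integer with $10\cdot2^{(3\gamma+3)j}\le\ell$, so that $j=\Theta(\log \ell)$. Take $b=2^j$, $q=2b^2$, $s=3\gamma j$ and $n=2^{3j^2}$. For large $j$ we have $s\le q/2$ and $n\ge 6(q+1)^{j+1}$. Moreover $5q\binom{s+j}{j}\le 10\cdot 4^j\cdot2^{s+j}\le\ell$. The bound applies to $b^j=2^{j^2}=\ell^{\Omega(\log\ell)}$ agents, and $b^s=n^\gamma$.
\end{proof}

\subsubsection{Teams of Minimum Size}

For a team of exactly $\ell+1$ agents, a different construction gives a stronger bound. In particular, the exponent of $n$ in the cost must grow with $\ell$.

\begin{theorem}
\label{teo:minimal}
For all $\ell\ge2$ and $n\ge15\ell^2$,
\[
\T(n,\ell,\ell+1)\ >\ \Big\lfloor \frac{n}{15\ell^2}\Big\rfloor^{\lfloor \ell/2\rfloor}.
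\]
This is true even for footprints of maximum degree three.
\end{theorem}

The proof is in the Appendix.

\subsection{Number of Moves and Periodic Graphs}

The lower bounds are not due to idle waiting, and they persist when the changes are periodic.

\begin{theorem}
\label{teo:moves}
Consider a footprint, a team and a bound $\T>T$ given by any of Theorems \ref{teo:tradeoff}--\ref{teo:minimal}.
\begin{enumerate}
\item Every protocol that explores all $\ell$-bounded graphs with this footprint makes more than $T$ moves on one of them.
\item For every $p\le T$ and every protocol, there is an $\ell$-bounded graph with this footprint and with period $p$ that is not explored within $p$ rounds. This is true even if $p$ is known.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The adversary follows its strategy, except that after a round without moves it presents the same snapshot again and does not count that round. If the agents stopped forever, the result would be an $\ell$-bounded graph that is never explored. So $T$ rounds with at least one move take place, and the exit is still unvisited. From then on the adversary leaves all edges present.

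(2) Play the strategy for $p$ rounds, and repeat those $p$ snapshots forever.
\end{proof}

The costs in \cite{FMS09} depend on the period. Part (2) shows that, for periods up to $2^{n^{\Omega(1)}}$, such a dependence remains even if the graph is always connected and $\Omega(n)$ agents are available.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Optimal and Efficient Explorations}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now show that Theorem \ref{teo:main} is tight in the size of the team, and Theorem \ref{teo:minimal} in the exponent of the cost. We then give the protocol for the local model. We begin with a tool used in both models.

Let $M$ be a connected multigraph. A collection of paths in $M$ is {\em $f$-robust} if, for every set $F$ of at most $f$ edges such that $M-F$ is connected, one of the paths contains no edge of $F$. Let
\[
K(f)=\lceil 2^f(2f\ln n+1)\rceil .
\]
Notice that $K(0)=1$. The next lemma is an application of cycle space sampling \cite{PT11}.

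\begin{lemma}
\label{lm:robust}
Let $M$ be a connected multigraph with fewer than $n^2$ edges, and let $K=K(f)$. Let $z$ be a node, and let $u_1,\dots,u_K$ be nodes different from $z$, not necessarily distinct. Then there is an $f$-robust collection of simple paths $P_1,\dots,P_K$ in which $P_i$ leads from $u_i$ to $z$.
\end{lemma}

\begin{proof}
Let $M$ have $\nu$ nodes and $\mu$ edges. Call a set $J$ of edges an {\em $i$-join} if the nodes of odd degree in $J$ are exactly $u_i$ and $z$. Every $i$-join contains a simple path from $u_i$ to $z$, because each component of a graph has an even number of nodes of odd degree.

As $M$ is connected, the $i$-joins form a coset of its cycle space over $GF(2)$, so there are $2^{\mu-\nu+1}$ of them. If $M-F$ is connected, the same count in $M-F$ shows that $2^{\mu-|F|-\nu+1}$ of them avoid $F$. Thus a uniformly random $i$-join avoids $F$ with probability $2^{-|F|}$.

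Choose a random $i$-join for each $i$, independently. There are at most $(\mu+1)^f\le n^{2f}$ sets $F$ to consider. The probability that one of them meets all $K$ joins is at most $n^{2f}\exp(-K2^{-f})<1$. Fix joins for which this does not happen, and take $P_i$ inside the $i$-th join.
\end{proof}

\subsection{Exploration with Global Control}

A team as large as the network can spread over it. This is the sliding technique of \cite{KMS20}, used for exploration in \cite{SM25}. We recall the short argument.

\begin{theorem}[\cite{KMS20,SM25}]
\label{teo:slide}
For every $\ell$ and every $n\ge2$, $\T(n,\ell,n-1)\le n-1$.
\end{theorem}
\begin{proof}
While some node holds two or more agents, take a shortest path in the snapshot from that node to an empty node. Move one agent forward along each edge of the path. The number of occupied nodes grows by one. After $n-2$ rounds only one node is empty, and an agent on one of its neighbours visits it.
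\end{proof}

For smaller teams we use Algorithm {\sc Detour}, which has an integer parameter $f\ge0$. The team is divided into $g=\lceil(\ell+1)/(f+1)\rceil$ groups of $K(f)$ agents each, ranked by priority. A blocked group waits, while the groups of lower priority look for a way around the edges that block it. (Priorities among single agents are used in a similar way in \cite{KSMM24}, for $\ell=1$.)

The controller selects an unvisited node $z$ and discards all plans. It then executes the following in each round, until $z$ is visited. It repeats this as long as there are unvisited nodes.

\begin{center}
\fbox{\begin{minipage}{13cm}
{\sc Detour}$(z)$ \quad (* one round *)
\begin{tabbing}
xxx\=xxx\=\kill
$G_1:=G$\\
{\bf for} $i=1,\dots,g$ {\bf do}\\
\> {\bf if} group $i$ has no plan {\bf then}\\
\>\> give its agents an $f$-robust collection of paths to $z$ in $G_i$\\
\> {\bf if} the next edge of some agent of group $i$ is present {\bf then}\\
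\>\> move that agent; discard the plans of groups $i+1,\dots,g$; end the round\\
\> $B_i:=$ the set of next edges of the agents of group $i$\\
\> $G_{i+1}:=G_i-B_i$
\end{tabbing}
\end{minipage}}
\end{center}

\begin{theorem}
\label{teo:detour}
Let $g=\lceil(\ell+1)/(f+1)\rceil$ and $K=K(f)$. With Algorithm {\sc Detour}, $gK$ agents explore any $\ell$-bounded graph within $n(Kn+1)^g$ rounds.
\end{theorem}

\begin{proof}
When the loop reaches group $i$, all edges of $B_1,\dots,B_{i-1}$ are missing. So $G_i$ contains the snapshot and is connected, and Lemma \ref{lm:robust} provides a plan if one is needed. If group $i$ already has a plan, then no earlier group has moved or changed its plan since that plan was made. Hence that plan was made for the same graph $G_i$.

Suppose that no agent of group $i$ can move. Then $B_i$ meets all the paths of its plan, and $G_i-B_i$ is connected. By robustness, $|B_i|\ge f+1$. The sets $B_i$ are disjoint and $g(f+1)>\ell$, so this cannot happen to all the groups. Therefore some agent moves in every round.

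Let $r_i$ be the total length of the parts of their paths that the agents of group $i$ have still to traverse, and let $r_i=Kn$ if the group has no plan. Making a plan does not increase $r_i$. A move of group $i$ decreases $r_i$ and does not affect the earlier groups. So the vector $(r_1,\dots,r_g)\in\{0,\dots,Kn\}^g$ decreases lexicographically in each round, and $z$ is visited within $(Kn+1)^g$ rounds. Fewer than $n$ nodes $z$ are selected.
\end{proof}

With $f=0$, a team of $\ell+1$ agents explores within $n(n+1)^{\ell+1}$ rounds. If $\ell=O(\log n)$ and $f=\lfloor(\varepsilon/2)\log_2 n\rfloor$, then $g=O(1)$; so, for large $n$, at most $n^{\varepsilon}$ agents explore in polynomial time. Combining Theorems \ref{teo:slide} and \ref{teo:detour} with Theorems \ref{teo:imp}, \ref{teo:main} and \ref{teo:minimal}, we obtain:

\begin{theorem}
\label{teo:opt}
In the global model the following hold for all sufficiently large $n$.
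\begin{enumerate}
\item Let $\varepsilon>0$ be fixed and $\ell\ge n^{\varepsilon}$. Then $\Theta(n)$ agents are necessary and sufficient to explore all $\ell$-bounded graphs in polynomial time.
\item Let $2\le\ell\le n^{1/3}$. Then $\ell+1$ agents are necessary and sufficient to explore all $\ell$-bounded graphs, and their optimal cost is $n^{\Theta(\ell)}$ rounds.
\end{enumerate}
\end{theorem}

\subsection{Exploration with Local Communication}

We now move to the local model. Each agent maintains a {\em map} $M$. It consists of the visited nodes the agent knows of, with their ids and degrees, and of the traversed edges it knows of, with both port numbers. Initially $M$ is the starting node. A map is always connected and contains the position of its owner.

A port of a node of $M$ is {\em open} if its edge is not in $M$. Let $M^+$ be the multigraph obtained from $M$ by adding a new node $\omega$, and one edge $(v,\omega)$ for each open port of each node $v$. It has at most $2m<n^2$ edges.

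To {\em follow} a simple path to $\omega$, an agent requests the port of the next edge in every round until it crosses. The last edge of the path stands for an open port. After crossing it, the agent has {\em completed} the path. It adds the edge just traversed, with its endpoint, to its map, and waits for the end of the current phase. An agent whose map has no open port stays idle; in that case the graph has been explored.

Algorithm {\sc Pile-and-Scatter} uses $k=2\ell K$ agents, where $K=K(2\ell)$. Its idea is that agents can all be blocked only if many of them are at the same node. There they can agree on a robust collection of paths, and such a collection cannot be blocked.

\begin{center}
\fbox{\begin{minipage}{14cm}
{\sc Pile-and-Scatter}
\begin{tabbing}
xxx\=xxx\=xxx\=\kill
{\bf repeat} $kn^2$ times\\
\> {\sc Pile} \ (* a phase of $kn$ rounds *)\\
\>\> follow a simple path to $\omega$ in your own $M^+$\\
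\>\> {\bf if} at the beginning of a round your node holds at least $K$ agents {\bf then}\\
\>\>\> stay there until the end of the phase\\
\> {\sc Scatter} \ (* a phase of $kn$ rounds *)\\
\>\> {\bf if} at the beginning of the phase your node holds at least $K$ agents {\bf then}\\
\>\>\> replace $M$ by the union of the maps of these agents\\
\>\>\> agree on a $2\ell$-robust collection $P_1,\dots,P_K$ of simple paths to $\omega$ in $M^+$\\
\>\>\> {\bf if} your id is the $i$-th smallest at the node and $i\le K$ {\bf then} follow $P_i$\\
terminate
\end{tabbing}
\end{minipage}}
\end{center}

\begin{theorem}
\label{teo:local}
In the local model, $k=O(4^{\ell}\ell^2\log n)$ agents executing Algorithm {\sc Pile-and-Scatter} explore any $\ell$-bounded graph within $2k^2mn$ rounds. They all terminate after $2k^2n^3$ rounds.
\end{theorem}

\begin{proof}
Consider an iteration at the end of which some node $x$ is still unvisited. Then $x$ belongs to no map, and every map has an open port. We show that some agent completes a path during this iteration.

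Suppose not. A path has at most $n$ edges, so each agent makes fewer than $n$ moves in each phase. Hence each of the two phases contains a round in which nobody moves.

Consider such a round of {\sc Pile}, and assume that every node holds fewer than $K$ agents. Then no agent has stopped, because agents that stop do so in a group of at least $K$ that remains together. So every agent is requesting an edge, and all the requested edges are missing. The $2\ell K$ agents are then on the at most $2\ell$ endpoints of the missing edges, which contradicts the assumption. Thus some node holds at least $K$ agents, and they are still there when {\sc Scatter} begins.

Let $M$ be the common map of these agents, and consider any round $t$ of {\sc Scatter}. Let $F$ be the set of edges of $M^+$ that stand for edges of $F_t$. An edge of $G$ is represented at most twice in $M^+$, so $|F|\le2\ell$. From every node $v$ of $M$ there is a path to $x$ in the snapshot. Since $x$ is not in $M$, this path uses an open port. Its initial part, up to the first open port, gives a path from $v$ to $\omega$ in $M^+-F$. So $M^+-F$ is connected, and by robustness some $P_i$ avoids $F$. The agent following $P_i$ requests a present edge, and therefore some agent moves. This holds in every round of {\sc Scatter}, a contradiction.

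Thus, in every iteration that ends with an unvisited node, the map of some agent gains an edge. Maps never lose edges, and while a node is unvisited each of the $k$ maps has fewer than $m$ edges. So all nodes are visited within $km\le kn^2$ iterations, each of which lasts $2kn$ rounds.
\end{proof}

In particular, for every fixed $\ell$, a team of $O(\log n)$ agents explores in $O(mn\log^2n)$ rounds. The exponent does not depend on $\ell$, whereas by Theorem \ref{teo:minimal} it must for a team of $\ell+1$ agents, even under global control. Some superpolynomial dependence of the team size on $\ell$ is unavoidable, by Theorem \ref{teo:ell}.

Finally, notice that node ids are used only to build and merge maps. If the nodes are anonymous but have whiteboards, the first agent to write on a node can name it with its own id and a counter.

\newpage
\begin{center}
{\Large\bf APPENDIX}
\end{center}
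\appendix
\section{Proof of Theorem \ref{teo:minimal}}

We first construct the footprint. Let $k=\ell+1$, and let $c\ge1$ be an integer.

A {\em corridor} is a sequence of $c+1$ filters of width $k$, numbered from $1$. It starts at the entrance of filter $1$. For $i\le c$, the exit of filter $i$ is joined to the entrance of filter $i+1$ by an edge, called {\em gate $i$}. One more edge joins the exit of the last filter to the end node of the corridor.

Let $Z_0$ be a path of two edges, whose ends are the entrance and the exit. Given $Z_{d-1}$, with entrance $a$ and exit $a'$, we obtain $Z_d$ by adding a new node $z$, a corridor $X$ from $a$ to $z$, and a corridor $Y$ from $a'$ to $z$. The entrance of $Z_d$ is $a$ and its exit is $z$. Thus $X$, $Y$ and $Z_{d-1}$ are arranged in a ring.

The adversary will yield one filter at a time, alternately in $X$ and in $Y$, and only when almost the whole team is in that filter. The team must therefore cross $Z_{d-1}$ again and again. For the induction we need a statement in which some of the agents at the entrance do not count towards the adversary's allowance.

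\begin{claim}
\label{cl:ring}
Let a set $A$ of at most $k$ agents start at the entrance of $Z_d$. Suppose that, at the beginning of each round, the adversary is handed a set $N\subseteq A$ with $|N|\ge2d+1$ that contains every agent not at the entrance. Then the adversary can keep the agents from the exit for $c^d$ rounds, in such a way that in each round the snapshot is connected and at most $|N|-1$ edges are missing.
\end{claim}

\begin{proof}
By induction on $d$. For $d=0$ no edge needs to be removed. Let $d\ge1$.

\smallskip\noindent{\em Stages.}
The strategy goes through stages $X_1,Y_1,X_2,Y_2,\dots,X_c,Y_c$, each with a set of {\em watched} edges.
\begin{itemize}
\item In stage $X_i$, these are the edges from the middle nodes to the exit of filter $i$ of $X$, and gate $i$ of $Y$.
\item In stage $Y_i$, these are gate $i$ of $X$, and the edges from the middle nodes to the exit of filter $i+1$ of $Y$.
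\end{itemize}
The {\em tail} of a watched edge is its endpoint nearer to the start of its corridor. In each stage the tails are distinct and different from $a$. So at most $|N|$ tails are occupied.

At the beginning of a round, if exactly $|N|$ tails are occupied, the adversary passes to the next stage. At that moment every agent is at $a$ or is alone on a tail of the old stage, so no tail of the new stage is occupied. In either case, the adversary then removes the watched edges whose tails are occupied. There are at most $|N|-1$ of them.

The watched edges of a stage separate $a$ from $z$, and the side containing $a$ grows from one stage to the next. No agent crosses an edge while it is watched. Hence no agent reaches $z$.

\smallskip\noindent{\em Recursion.}
When stage $Y_i$ begins, all agents are in $X$ (which includes $a$), with the possible exception of one agent $u$ on the tail of gate $i$ of $Y$. Let $A'$ be the set of agents in $X$ at that moment. During the first $c^{d-1}$ rounds of stage $Y_i$, the adversary also plays in $Z_{d-1}$ the strategy given by the induction hypothesis. It plays against $A'$, and regards the agents in $X$ as being at $a$. This is a legal execution in $Z_{d-1}$, because $X$ meets $Z_{d-1}$ only in $a$ and nobody reaches $z$.

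The set $N'$ handed to this strategy is $N\cap A'$, minus one agent of $A'$ on the tail of gate $i$ of $X$ if there is such an agent. This set contains all agents of $A'$ that are in $Z_{d-1}$ and not at $a$. Moreover $|N'|\ge|N|-2\ge 2(d-1)+1$. So the induction hypothesis applies. In these rounds no agent of $A'$ reaches $a'$, and at most $|N'|-1$ edges of $Z_{d-1}$ are missing.

It follows that in these rounds only $u$ can be in $Y$. Therefore every occupied tail holds an agent of $N\setminus N'$, and at most $|N|-|N'|<|N|$ tails are occupied. This has two consequences. First, stage $Y_i$ lasts at least $c^{d-1}$ rounds. Second, the total number of missing edges is at most $(|N'|-1)+(|N|-|N'|)=|N|-1$.

By the time stage $Y_c$ has lasted $c^{d-1}$ rounds, at least $c\cdot c^{d-1}$ rounds have elapsed. So the stages suffice for the first $c^d$ rounds.

\smallskip\noindent{\em Connectivity.}
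The graph $Z_{d-1}$ remains connected. Only one filter of $X$ or $Y$ loses edges; it loses at most $|N|-1\le k-1$ of the $k$ edges at its exit, so it remains connected. At most one gate is missing, which cuts the ring in at most one place. Hence the snapshot is connected.
\end{proof}

To prove the theorem, let $d=\lfloor\ell/2\rfloor$ and $c=\lfloor n/(15\ell^2)\rfloor$. Apply Claim \ref{cl:ring} with $N=A$ and $|A|=\ell+1\ge2d+1$. It shows that $Z_d$ is $(\ell+1,c^d,\ell)$-resistant.

A corridor has $(c+1)(2\ell+3)$ edges. Since $2d\le\ell$, $c+1\le2c$ and $2\ell+3\le7\ell/2$, the number of edges of $Z_d$ is
\[
m\ =\ 2+2d(c+1)(2\ell+3)\ \le\ 2+7c\ell^2 .
\]
As $c\ell^2\ge4$, we get $2m\le15c\ell^2\le n$. By Property \ref{pr:cubic}, $\T(n,\ell,\ell+1)>c^{d}$. \qed

\end{document}
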